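\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\lbl}[1]{\label{eq:#1}}
\newcommand{\rf}[1]{(\ref{eq:#1})}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\hq}{{\hat q}}
\newcommand{\hQ}{{\hat Q}}
\newcommand{\hW}{{\hat{\cal W}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vev}[1]{\langle #1 \rangle}
\newcommand{\subhead}[1]{\begin{center}\textit{#1}\end{center}}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\bf\Large Energy-momentum conservation and the short-distance properties\\[0.15cm]
of the fourth-rank hadronic vacuum polarization tensor}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The Melnikov--Vainshtein constraint on the fourth-rank hadronic vacuum polarization tensor is
extended by one power of the hard momentum, for generic soft momenta and to all orders in
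$\alpha_s$. Part of the new term is fixed by the ordinary hadronic vacuum polarization function,
much as part of the leading term is fixed by the axial anomaly. This gives four new asymptotic
constraints for arbitrary quark masses, and six in the chiral limit. In the kinematics of the
muon $g-2$, the invariant function that contains the pion pole is thereby determined, for any
value of the soft virtuality, in the two limits not covered by the anomaly. An exact cancellation
involving scalar and tensor poles also follows.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The anomalous magnetic moment of the muon $a_\mu$ has now been measured with a precision of
127 ppb \cite{FNAL}. Its standard-model prediction \cite{WP25} is limited by two hadronic
contributions. Vacuum polarization (HVP) involves two electromagnetic currents, and is described
by a single function $\Pi(q^2)$ that can be taken from data or from the lattice. Light-by-light
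scattering (HLxL) involves four currents. In analytic approaches \cite{CHPS15,CHPS17,HSZ} it
has to be assembled from individual hadronic states, and the few properties that follow
directly from QCD are needed to keep this procedure under control.

The best known of these is due to Melnikov and Vainshtein \cite{MV}. When two photons are hard,
the four-point function reduces to a three-point function involving the axial current, whose
longitudinal part is fixed by the anomaly. Knecht \cite{Knecht} formulated this constraint for
generic values of the two soft momenta, in terms of functions free of kinematic singularities.
He showed that the competing treatments of the pion pole in the invariant function $\hW_1$ are
both consistent with it, because the anomalous Ward identity forces the momentum dependence of
the residue to cancel against non-pole terms. The part played by axial-vector states in this
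cancellation has been studied in detail \cite{LR,CCDGI,MRS,LPS}.

Less is known about the next term of the expansion. It was written down at tree level in
Ref.~\cite{CHHLS}. Bijnens, Hermansson-Truedsson and Rodr\'iguez-S\'anchez \cite{BHR1,BHR2}
analysed it in the limit where one photon momentum vanishes, including corrections of order
$\alpha_s$. It is described by form factors of dimension-four operators. These authors computed
them when the third photon is itself perturbative; otherwise the form factors of the spin-two
operators remain unknown. Yet this term is the leading one for several invariant functions.
In particular, among the three ``corners'' of the integration domain of $a_\mu$, where one
virtuality is much smaller than the other two, it governs $\hW_1$ in the two that the anomaly
does not cover. It is also the order at which tensor mesons enter, whose contribution to HLxL
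is presently debated \cite{HSZ,MCLR1,MCLR2}.

In this note I carry the analysis of Ref.~\cite{Knecht} to this next order, and show that it
contains a second set of exact constraints. The energy-momentum tensor takes over the role of
the axial current, and the function $\Pi(q^2)$ that of the anomaly. The results are the
structure of the expansion in generic kinematics and to all orders in $\alpha_s$, Eq.~\rf{OPE};
the constraints \rf{main1} and \rf{main2}; the parameter-free limit \rf{main3} for $\hW_1$ in the
two remaining corners; and the cancellation \rf{cancel}. They rely, as does the constraint of
Ref.~\cite{MV}, on the operator product expansion and on the renormalization group.

Several ingredients are familiar from other contexts. The Ward identity for the correlator of
the energy-momentum tensor with two currents can be found in Refs.~\cite{GM,ACD}. In forward
kinematics, the link between energy-momentum conservation and HVP is the momentum sum rule for
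the parton distributions of the photon \cite{FG,SS}. The treatment of the mixing with photon
operators is the one developed for the photon structure function \cite{Witten,BB,UW}, and the
short-distance expansion of the forward HLxL amplitude was used in Ref.~\cite{Bilo}. To my
knowledge these tools have not been combined to constrain the non-forward tensor, or the
functions that enter $a_\mu$.

Section~\ref{sec:properties} introduces the correlators, the Ward identity and the short-distance
expansion. The constraints are derived in Section~\ref{sec:consequences}, first in generic
kinematics and then in that of $a_\mu$, after which I turn to the resonance poles.
Section~\ref{sec:summary} summarizes the results and their limitations. The renormalization-group
equations are solved in Appendix A, and Appendix B compares the results with published
one-loop calculations.

\section{Some hadronic four-, three- and two-point functions and their properties}
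\label{sec:properties}
\setcounter{equation}{0}

I follow the conventions of Ref.~\cite{Knecht}. With $j_\mu=\sum_q e_q\,\bar q\gamma_\mu q$,
$q=u,d,s$, and $q_1+q_2+q_3+q_4=0$, the fourth-rank tensor is
\be
{\cal W}_{\mu\nu\rho\sigma}=\frac1i\int\! d^4x_1\,d^4x_2\,d^4x_3\,
e^{i(q_1\cdot x_1+q_2\cdot x_2+q_3\cdot x_3)}
\langle\Omega|T\{j_\mu(x_1)j_\nu(x_2)j_\rho(x_3)j_\sigma(0)\}_C|\Omega\rangle .
\ee
Its contraction with four arbitrary polarization vectors $\eps_i$ is denoted by ${\cal W}$.
It is convenient to introduce
\be
f_i^{\mu\nu}=q_i^\mu\eps_i^\nu-\eps_i^\mu q_i^\nu ,\qquad J_i^\nu=q_{i\mu}f_i^{\mu\nu},
\ee
and to use matrix notation, so that $(a f b)=a_\mu f^{\mu\nu}b_\nu$ and
$(f_1f_2)^{\alpha\beta}=f_1^{\alpha\gamma}f_{2\gamma}{}^{\beta}$. I also write
$\epsilon(a,b,c,d)=\epsilon_{\mu\nu\rho\sigma}a^\mu b^\nu c^\rho d^\sigma$. The limit of interest is
\be
q_{1,2}=\bar q\pm\hq ,\qquad \hQ^2\equiv-\hq^2\to+\infty ,\qquad
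q_3,\ q_4\ \ {\rm fixed},
\ee
with $\hq$ Euclidean. I set $p=q_3+q_4=-2\bar q$ and $s=p^2$.

Let the quarks be coupled, through $j^\mu V_\mu$, to the external field
$V=\eps_3e^{iq_3\cdot x}+\eps_4e^{iq_4\cdot x}$, with field strength $F_{\mu\nu}$. For any operator
$O$, let $\vev{O}$ be the term bilinear in $\eps_3$ and $\eps_4$ of the expectation value of $O(0)$
in this field. It is the three-point function of $O$ with two currents, contact terms included.
In this notation
\be
{\cal W}=\Big\langle\, i\!\int\! d^4x\,e^{i\hq\cdot x}\,
T\{\eps_1\cdot j(x/2)\;\eps_2\cdot j(-x/2)\}\Big\rangle .
\lbl{W_bg}
\ee
Configurations where a soft current comes close to the two hard ones are represented, in the
expansion of this product, by operators that contain $F_{\mu\nu}$. All operators are renormalized
in the $\overline{\rm MS}$ scheme.

The two-point function is defined by
\be
i\!\int\! d^4x\,e^{iq\cdot x}\langle\Omega|T\{j_\mu(x)j_\nu(0)\}|\Omega\rangle
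=(q_\mu q_\nu-q^2g_{\mu\nu})\,\Pi(q^2).
\ee
At large Euclidean momenta,
\be
\Pi(q^2)=K\Big(\ln\frac{\mu^2}{-q^2}+\frac53\Big)+{\cal O}(\alpha_s),\qquad
K\equiv\frac{N_c}{12\pi^2}\sum_q e_q^2=\frac{1}{6\pi^2}.
\lbl{Pi_pert}
\ee
Differences of $\Pi$ are observable. In terms of the light-quark part of the ratio $R$ measured
in $e^+e^-$ annihilation,
\be
\Pi(q^2)-\Pi(\hq^2)=\frac{1}{12\pi^2}\int ds'\,R(s')\Big[\frac{1}{s'-q^2}-\frac{1}{s'-\hq^2}\Big].
\lbl{disp}
\ee

The three-point function I need is that of the symmetric energy-momentum tensor
$\theta^{\alpha\beta}$ of QCD. With $\theta\equiv\theta^\alpha{}_\alpha$, its traceless part is
\be
\hat\theta^{\alpha\beta}\equiv\theta^{\alpha\beta}-\frac14g^{\alpha\beta}\theta
=\sum_qO_q^{\alpha\beta}+O_g^{\alpha\beta},
\ee
where $O_q$ and $O_g$ are the symmetric and traceless parts of
$\frac i2\bar q\gamma^\alpha\overleftrightarrow{D}^\beta q$ and of $G^{\alpha\gamma}G_\gamma{}^\beta$.
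They mix with the Maxwell tensor
$O_\gamma^{\alpha\beta}=F^{\alpha\gamma}F_\gamma{}^\beta+\frac14g^{\alpha\beta}F^2$, for which
\be
\vev{O_\gamma^{\alpha\beta}}={\cal M}^{\alpha\beta}\equiv
-(f_3f_4+f_4f_3)^{\alpha\beta}+\frac12g^{\alpha\beta}\,\tr(f_3f_4),\qquad
p_\alpha{\cal M}^{\alpha\beta}=-(J_3f_4+J_4f_3)^\beta .
\lbl{Maxwell}
\ee
In the external field, energy and momentum are conserved up to the Lorentz force,
$\partial_\alpha\theta^{\alpha\beta}=j_\gamma F^{\gamma\beta}$. To first order in $V$, the current
induced by the wave $i$ is $-\Pi(q_i^2)J_i\,e^{iq_i\cdot x}$, while its field strength is
$if_i\,e^{iq_i\cdot x}$. The bilinear term of the conservation law therefore reads
\be
p_\alpha\vev{\theta^{\alpha\beta}}=-\Pi(q_3^2)\,(J_3f_4)^\beta-\Pi(q_4^2)\,(J_4f_3)^\beta .
\lbl{WI}
\ee
This identity is exact for any values of the quark masses. It is preserved by renormalization:
the only counterterm that depends on $V$ is proportional to $F^2$, and it shifts $\Pi$ and
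$\theta^{\alpha\beta}$ by $c$ and $c\,O_\gamma^{\alpha\beta}$, with the same constant $c$.

I now come to the short-distance expansion of Eq.~\rf{W_bg}. To all orders in $\alpha_s$, and up to
logarithms in the remainder, it takes the form
\begin{align}
{\cal W}={}&\frac{i}{\hq^4}\Big[\epsilon(\vev{\cal A},J_1,q_2,\eps_2)
+\epsilon(\vev{\cal A},J_2,q_1,\eps_1)\Big]
-\frac{4}{\hq^4}(f_1f_2)_{\alpha\beta}\vev{{\cal O}_2^{\alpha\beta}}
\nonumber\\
&+\frac{\tr(f_1f_2)}{\hq^4}\Big[2\,\frac{\hq_\alpha\hq_\beta}{\hq^2}\vev{{\cal O}_L^{\alpha\beta}}
-\frac12\vev{\cal S}\Big]
+\frac{1}{\hq^4}f_{1\alpha\beta}f_{2\gamma\delta}\vev{{\cal Z}^{\alpha\beta\gamma\delta}}
+{\cal O}(\hq^{-3}).
\lbl{OPE}
\end{align}
The Wilson coefficients, evaluated at $\mu=\hQ$, have been absorbed into the operators. Thus
${\cal A}^\mu$ is a combination of axial currents, equal to $\sum_qe_q^2\,\bar q\gamma^\mu\gamma_5q$
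at lowest order, ${\cal O}_2$ and ${\cal O}_L$ are combinations of $O_q$, $O_g$ and $O_\gamma$, and
${\cal S}$ is a scalar. Finally ${\cal Z}=c_\gamma Z_\gamma+c_gZ_g$, where $Z_\gamma$ and $Z_g$ are the
parts of $F^{\alpha\beta}F^{\gamma\delta}$ and $G^{\alpha\beta}G^{\gamma\delta}$ that have the
symmetries of the Weyl tensor.

The derivation of Eq.~\rf{OPE} proceeds in three steps.
\begin{itemize}
\item Only gauge-invariant, $C$-even, flavour-neutral operators contribute. The coefficients are
polynomials in the quark masses, and a chirality-flipping bilinear comes with at least one mass
factor, which I count in its dimension. The only operators of dimension three are then the axial
currents. For $\bar q=0$ the first term of Eq.~\rf{OPE} equals
$-2i\,\epsilon(\eps_1,\eps_2,\hq,\vev{\cal A})/\hq^2$, which is the known leading term
\cite{MV,Knecht}. I have written it in a form that is exactly Bose symmetric and transverse in
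$q_1$ and $q_2$. What remains after subtracting it has the same two properties and is of order
$\hq^{-2}$.

\item The operators of dimension four are quark bilinears with one mass or one derivative,
total derivatives included, and products of two field strengths. All have even rank, so their
coefficients are even in $\hq$. By Bose symmetry, the term of order $\hq^{-2}$ is then symmetric in
$\mu\nu$. It is also transverse to $\hq$. Under the group $O(3)$ that leaves $\hq$ fixed, it can
therefore only have the components $J^P=0^+$ and $2^+$.

\item Under the same group, the operators of dimension four decompose as follows. Scalars give
$0^+$, symmetric traceless tensors $0^+\oplus1^-\oplus2^+$, and Weyl tensors $2^+\oplus2^-$.
Pseudoscalars give $0^-$, antisymmetric tensors $1^+\oplus1^-$, and symmetric traceless
pseudotensors $0^-\oplus1^+\oplus2^-$, so that none of these last three types contributes. By
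Schur's lemma there is one structure for the scalars, one for the Weyl tensors, and two for the
symmetric traceless tensors. These are the four structures displayed in Eq.~\rf{OPE}, and the only
$C$-even tensors of the last kind are $O_q$, $O_g$ and $O_\gamma$.
\end{itemize}
In particular, derivatives of the axial currents have no independent coefficient at this order.

Since the expansion is an operator identity, its coefficients can be taken from forward
scattering. For $\bar q=0$ and a symmetric tensor $O$, one has
\begin{align}
(f_1f_2)^{\alpha\beta}O_{\alpha\beta}&=\hq^2(\eps_1O\eps_2)-(\hq\cdot\eps_1)(\hq O\eps_2)
-(\hq\cdot\eps_2)(\hq O\eps_1)+(\eps_1\cdot\eps_2)(\hq O\hq),
\nonumber\\
\tr(f_1f_2)&=2\big[\hq^2\,\eps_1\cdot\eps_2-(\hq\cdot\eps_1)(\hq\cdot\eps_2)\big].
\lbl{forward}
\end{align}
These are the tensors that go with the structure functions $F_2$ and $F_L$ in the forward Compton
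amplitude. With the factors chosen in Eq.~\rf{OPE}, ${\cal O}_2=\sum_qe_q^2O_q$ at tree level, in
agreement with Eq.~(3.7) of Ref.~\cite{CHHLS}. To all orders, the coefficients in ${\cal O}_2$ and
${\cal O}_L$ are the second moments of the coefficient functions of deep inelastic scattering; they
are quoted in Appendix A. Up to relative corrections of order $\alpha_s$, the scalar operator is
\cite{SVZ}
\be
{\cal S}=2\sum_qe_q^2m_q\,\bar qq+\frac{\alpha_s}{18\pi}G^2+\frac K6F^2 ,
\lbl{S}
\ee
where the last term follows from the second upon replacing colour factors by electric charges.
The coefficient $c_g$ starts at order $\alpha_s$, and Appendix B gives
$c_\gamma=K/2+{\cal O}(\alpha_s)$.

\section{Implementing the short-distance constraints}
\label{sec:consequences}
\setcounter{equation}{0}

The operator ${\cal O}_2$ is not the energy-momentum tensor, since it weights the quarks with their
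squared charges. But $\hat\theta$ is the only combination of $O_q$ and $O_g$ with no anomalous
dimension. The other combinations decrease like powers of $\alpha_s(\hQ)$, apart from the
terms generated by mixing with $O_\gamma$, which are calculable. With $a_s=\alpha_s(\hQ)/4\pi$, the
solution obtained in Appendix A reads, at fixed $q_3$ and $q_4$,
\begin{align}
\vev{{\cal O}_2}&=\frac{2}{25}\vev{\hat\theta}+K\Big(\frac{x}{a_s}+c_2\Big){\cal M}
+{\cal O}(\alpha_s^{32/81}),
&\vev{{\cal O}_L}&=Kc_L\,{\cal M}+{\cal O}(\alpha_s\ln\alpha_s),
\nonumber\\
x&=\frac1{113}+\frac{32}{3275}\simeq0.01862,
&c_2&\simeq-0.3684,\qquad c_L\simeq0.3943 .
\lbl{RG}
\end{align}
The factor $2/25$ is the product of the mean squared charge $2/9$ and of the asymptotic momentum
fraction $9/25$ of the quarks. The tensor $\hat\theta$ is renormalized at $\mu=\hQ$. By
Eq.~\rf{Pi_pert}, the function to be used in the Ward identity \rf{WI} is then
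\be
\Pi(q^2)\big|_{\mu=\hQ}=\Pi(q^2)-\Pi(\hq^2)+\frac53K+{\cal O}(\alpha_s).
\lbl{Pi_mu}
\ee

\subhead{1.~~Generic kinematics}

The spin-two operators can be isolated without choosing a tensor basis, by averaging over the
Euclidean directions of $\hq$ at fixed $\hq^2$, $q_3$ and $q_4$:
\be
Y^{\mu\nu}\equiv-\frac{\hq^2}{2}\int\frac{d\Omega_{\hq}}{2\pi^2}\,
{\cal W}^{\mu\nu\rho\sigma}\eps_{3\rho}\eps_{4\sigma}.
\ee
Bose symmetry makes this average symmetric in $\mu\nu$. The axial term of Eq.~\rf{OPE} thus drops
out, because the only tensor it could produce is
$\epsilon^{\mu\nu\alpha\beta}p_\alpha\vev{{\cal A}_\beta}$. For the other terms I use
Eq.~\rf{forward}, together with $\hq^\alpha\hq^\beta\to\hq^2g^{\alpha\beta}/4$ and
$\hq^\alpha\hq^\beta\hq^\mu\hq^\nu\to\hq^4(g^{\alpha\beta}g^{\mu\nu}+g^{\alpha\mu}g^{\beta\nu}
+g^{\alpha\nu}g^{\beta\mu})/24$. The traceless tensor ${\cal Z}$ averages to zero, and
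\be
Y^{\mu\nu}=\vev{{\cal O}_2^{\mu\nu}}+\frac16\vev{{\cal O}_L^{\mu\nu}}+\frac38g^{\mu\nu}\vev{\cal S}
+{\cal O}(\hq^{-1}).
\lbl{Y}
\ee
I now insert Eq.~\rf{RG}, contract with $p_\mu$, and use Eqs.~\rf{Maxwell}, \rf{WI} and \rf{Pi_mu}.
This gives the first constraint,
\be
p_\mu Y^{\mu\nu}=-\lambda(q_3^2)\,(J_3f_4)^\nu-\lambda(q_4^2)\,(J_4f_3)^\nu+p^\nu\,y
+{\cal O}(\alpha_s^{32/81}),
\lbl{main1}
\ee
where $y=\frac38\vev{\cal S}-\frac1{50}\vev{\theta}$ and
\be
\lambda(q^2)=\frac{2}{25}\big[\Pi(q^2)-\Pi(\hq^2)\big]+K\Big(\frac{x}{a_s}+c_Y\Big),\qquad
c_Y=\frac2{15}+c_2+\frac{c_L}{6}\simeq-0.169 .
\ee
Up to a vector parallel to $p$, the divergence of $Y^{\mu\nu}$ is therefore determined by $R(s)$ and
$\alpha_s$, whatever the quark masses.

In the chiral limit, and for non-exceptional momenta, the scalar $y$ can be eliminated as well.
Up to relative corrections of order $\alpha_s$, the trace anomaly \cite{ACDtr,CDJ} then reads
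$\theta=-\frac{9\alpha_s}{8\pi}G^2+\frac K2F^2$. Combining it with Eq.~\rf{S} gives
$\theta=-\frac{81}{4}{\cal S}+\frac{31}{8}KF^2$. Furthermore $\vev{F^2}=2\,\tr(f_3f_4)$, and
$Y^\mu{}_\mu=\frac32\vev{\cal S}$ by Eq.~\rf{Y}. One obtains
\be
p_\mu\Big[Y^{\mu\nu}-\frac{13}{25}g^{\mu\nu}Y^\alpha{}_\alpha\Big]
=-\lambda(q_3^2)\,(J_3f_4)^\nu-\lambda(q_4^2)\,(J_4f_3)^\nu
-\frac{31}{200}K\,\tr(f_3f_4)\,p^\nu+{\cal O}(\alpha_s^{32/81}).
\lbl{main2}
\ee
The left-hand side involves only the four-point function, and the right-hand side contains no
hadronic quantity other than $\Pi$. These relations call for a few comments.
\begin{itemize}
\item They hold for each value of $q_3^2$, $q_4^2$ and $s$. No projector has been used, so neither
side has kinematic singularities.

\item The part of Eq.~\rf{main1} orthogonal to $p$ amounts to four scalar relations, one for each
of the helicity configurations $(++)$, $(00)$, $(+0)$ and $(0+)$ of the soft photons. The component of
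Eq.~\rf{main2} along $p$ adds two more, for $(++)$ and $(00)$.

\item The terms involving $\lambda$ have no singularity in $s$. Most of this property already holds
at finite $\hQ$, to all orders in $\alpha_s$. In the rest frame of $p$, the part of
$p_\mu Y^{\mu\nu}$ orthogonal to $p$ involves only the components $O^{0i}$ of the operators in
Eq.~\rf{Y}. These couple only to states with the exotic quantum numbers $J^{PC}=1^{-+}$. The
$\pi\pi$ and $K\bar K$ cuts and all scalar and tensor poles in $s$ are thus absent from this
combination, up to power corrections.

\item The slowly decreasing remainder can be eliminated. At a fixed renormalization scale, the same
combination is a sum of four matrix elements, those of $\hat\theta$, of $O_\gamma$, and of the two
operators $N$ and $D$ of Appendix A. Only their coefficients depend on $\hQ$, and these are
perturbative. A suitable linear combination of its values at three hard scales removes $N$ and $D$.
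It does not remove $\hat\theta$, whose coefficient scales with a different power of $\alpha_s$.
The resulting relation with $\Pi$ is violated only by power corrections and by the truncation of
the perturbative series.
\end{itemize}

\subhead{2.~~The function $\hW_1$ in the two other corners}

For $a_\mu$ one needs ${\cal W}$ to first order in $q_4$. It is then linear in $f_4$, and
$q_1$, $q_2$, $q_3$ span a plane $P$. At this order ${\cal W}$ is a sum of nineteen structures
$\hat T_i$, listed in Eq.~(2.6) of Ref.~\cite{CHHLS}, multiplied by functions $\hW_i$ of
$q_1^2$, $q_2^2$ and $q_3^2$ \cite{CHPS15,CHPS17}. The first structure is
\be
T_1=\epsilon(\eps_1,\eps_2,q_1,q_2)\,\epsilon(\eps_3,\eps_4,q_3,q_4).
\ee
The structures $T_2$ and $T_3$ follow from it by the exchanges $2\leftrightarrow3$ and
$1\leftrightarrow3$. Since $q_4$ has the opposite sign in
Refs.~\cite{CHPS15,CHPS17,CHHLS,BHR2}, the functions used there are $\hat\Pi_i=-\hW_i$ for
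$i=1,2,3$. Crossing symmetry gives
\be
\hW_2(q_1^2,q_2^2,q_3^2)=\hW_1(q_1^2,q_3^2,q_2^2),\qquad
\hW_1(q_1^2,q_2^2,q_3^2)=\hW_1(q_2^2,q_1^2,q_3^2).
\ee
The constraint of Refs.~\cite{MV,Knecht} describes $\hW_1$ when $q_3$ is soft. Its behaviour when
$q_1$ or $q_2$ is soft is that of $\hW_2$ when $q_3$ is soft, which I now determine.

The function $\hW_2$ can be isolated by a choice of polarizations. The sixteen structures other
than $T_{1,2,3}$ contain $f_4$ only through the vectors $q_if_4$, $i=1,2,3$; note that
$\tr(f_if_4)=2(\eps_if_4q_i)$. They vanish if $q_4$ and $\eps_4$ are orthogonal to $P$. Let in
addition $\eps_1$ and $\eps_3$ be orthogonal to $P$, and let $\eps_2$ lie in $P$. Then $T_1=T_3=0$.
Writing the product of the two Levi-Civita tensors in $T_2$ as minus a Gram determinant, one finds
\be
{\cal W}=\hW_2\,T_2,\qquad T_2=(\eps_1f_4\eps_3)\,(q_1f_2q_3).
\lbl{config}
\ee
The terms of Eq.~\rf{OPE} are easily evaluated in this configuration.
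\begin{itemize}
\item The axial term vanishes. The reflection of the direction in $P$ orthogonal to $q_3$ leaves
$q_3$, $\eps_3$ and $f_4$ invariant, so the pseudovector $\vev{\cal A}$ points along this direction.
A rotation by $\pi$ in the plane orthogonal to $P$ changes the sign of $\eps_3$ alone, so
$\vev{\cal A}$ is orthogonal to $P$. Hence $\vev{\cal A}=0$.

\item The terms with ${\cal O}_L$ and ${\cal S}$ vanish, because $\tr(f_1f_2)=0$.

\item Since $q_3f_4=0$ and $q_3\cdot\eps_3=0$, the only symmetric tensor that can be built from
$q_3$, $\eps_3$ and $f_4$, linearly in the last two, is
${\cal M}^{\alpha\beta}=-q_3^\alpha w^\beta-w^\alpha q_3^\beta$, with $w=\eps_3f_4$. Each spin-two
operator therefore defines a single form factor,
\be
\vev{O^{\alpha\beta}}=\omega[O](q_3^2)\,{\cal M}^{\alpha\beta}.
\ee
From $f_2w=0$ and $wf_1=-(w\cdot\eps_1)\,q_1$ it follows that
$(f_1f_2)_{\alpha\beta}{\cal M}^{\alpha\beta}=-T_2$.

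\item One has $\tr(f_1f_4)=\tr(f_2f_4)=0$ and $\vev{F^2}=\vev{F\tilde F}=0$. Only the single-trace
subtraction in $Z_\gamma$ then contributes, and it gives
$f_{1\alpha\beta}f_{2\gamma\delta}\vev{Z_\gamma^{\alpha\beta\gamma\delta}}
=-2(f_1f_2)_{\alpha\beta}{\cal M}^{\alpha\beta}=2T_2$.
\end{itemize}
As $T_2$ grows like $\hq^2$, the remainder in Eq.~\rf{OPE} contributes to $\hW_2$ at order $\hq^{-5}$.
To all orders in $\alpha_s$, one thus has
\be
\hW_2=\frac{4}{\hq^4}\Big\{\omega[{\cal O}_2](q_3^2)+\frac{c_\gamma}{2}+\zeta(q_3^2)\Big\}
+{\cal O}(\hq^{-5}),
\lbl{W2}
\ee
where $\zeta$ denotes the contribution of $c_gZ_g$. It is shown in Appendix A to be of order
$\alpha_s$. In the same configuration the Ward identity \rf{WI} reduces to
\be
\sum_q\omega[O_q](q_3^2)+\omega[O_g](q_3^2)=\Pi(q_3^2),
\lbl{omega}
\ee
at any renormalization scale. The quark form factors are proportional to the one called
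$\omega_+^{D,4}$ in Ref.~\cite{BHR2}.

Combining Eqs.~\rf{RG}, \rf{Pi_mu}, \rf{W2} and \rf{omega}, and using crossing symmetry, I arrive at
the following result. For $q_2^2\simeq q_3^2\simeq-\hQ^2\to-\infty$, at any fixed $q_1^2$ and for any
quark masses,
\be
\hW_1=-\hat\Pi_1=\frac{4}{\hQ^4}\bigg\{\frac{2}{25}\big[\Pi(q_1^2)-\Pi(-\hQ^2)\big]
+\frac{1}{6\pi^2}\Big[\frac{4\pi x}{\alpha_s(\hQ)}+c_W\Big]+{\cal O}(\alpha_s^{32/81})\bigg\},
\lbl{main3}
\ee
with $x=6891/370075$ and $c_W=\frac2{15}+c_2+\frac14\simeq0.015$. The same formula holds with $q_1$ and
$q_2$ exchanged. All the terms that survive in the braces as $\hQ\to\infty$ are known, the first one
through Eq.~\rf{disp}. In particular
\be
\lim_{\hQ\to\infty}\hQ^4\big[\hW_1(q_1^2,-\hQ^2,-\hQ^2)-\hW_1(0,-\hQ^2,-\hQ^2)\big]
=\frac{8}{25}\big[\Pi(q_1^2)-\Pi(0)\big].
\lbl{limit}
\ee
In this limit, the dependence of the light-by-light amplitude on the soft virtuality is that of the
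hadronic running of the fine-structure constant.

Eq.~\rf{main3} differs from the massless quark loop, to which models are usually compared. For the
latter, the braces are equal to $\frac K3[\ln(\hQ^2/Q_1^2)+\frac53]$, with $Q_1^2=-q_1^2$. In QCD the
coefficient of $\ln\hQ^2$ is instead $K(\frac2{25}+9x)$, which is smaller by the factor
$10995/14803\simeq0.743$. This is the effect found by Witten \cite{Witten} for the second moment of the
photon structure function. The coefficient of $\ln Q_1^2$ is reduced by the factor $6/25$.
Eq.~\rf{LL} shows how the two regimes join when $Q_1$ is perturbative.

\subhead{3.~~Scalar and tensor poles}

The right-hand side of Eq.~\rf{limit} shows no trace of the scalar and tensor mesons, although
these couple to $\theta^{\alpha\beta}$ and to two photons. To see how this comes about, I return to
generic kinematics, with $\eps_3$ and $\eps_4$ orthogonal to both $q_3$ and $q_4$. Then
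\be
\vev{\theta^{\alpha\beta}}=(\eps_3\cdot\eps_4)\big[h_1q_3^\alpha q_3^\beta
+h_2(q_3^\alpha q_4^\beta+q_4^\alpha q_3^\beta)+h_3q_4^\alpha q_4^\beta+h_4g^{\alpha\beta}\big]
+h_5(\eps_3^\alpha\eps_4^\beta+\eps_4^\alpha\eps_3^\beta).
\ee
The functions $h_i(q_3^2,q_4^2,s)$ multiply independent monomials of the covariant decomposition, and
are free of kinematic singularities. Comparison with ${\cal M}^{\alpha\beta}$ shows that
$h_2(q_3^2,0,q_3^2)=\omega[\hat\theta](q_3^2)$, so that $h_2$ is the function that enters $\hW_2$. The
coefficient of $q_4^\beta$ in Eq.~\rf{WI} gives
\be
(p\cdot q_3)\,h_2+(p\cdot q_4)\,h_3+h_4=q_3^2\,\Pi(q_3^2).
\ee
The terms proportional to $g^{\alpha\beta}$ are separately gauge invariant. At $q_4^2=0$ this implies
$h_4=(q_3\cdot q_4)\tilde h_4$, where $\tilde h_4$ has no kinematic singularity. Hence
\be
(s+q_3^2)\,h_2+(s-q_3^2)\,(h_3+\tilde h_4)=2q_3^2\,\Pi(q_3^2)\qquad(q_4^2=0).
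\lbl{kin}
\ee

Consider now a narrow resonance $R$, which produces poles at $s=M_R^2$. The right-hand side of
Eq.~\rf{kin} has no such pole, so the residue of $h_2$ must vanish at $q_3^2=M_R^2$. For any finite
set of resonances one can therefore write
\be
h_2(q_3^2,0,s)=\sum_R\frac{(M_R^2-q_3^2)\,\rho_R(q_3^2)}{s-M_R^2}+\Delta h_2(q_3^2,s),
\ee
where $\Delta h_2$ is regular at $s=M_R^2$, and $\rho_R$ is a combination of singly-virtual transition
form factors. As an example, take a tensor meson whose two-photon amplitude is
${\cal F}(q_3^2,q_4^2)\,e_{\alpha\beta}{\cal M}^{\alpha\beta}$, with $e_{\alpha\beta}$ its polarization
tensor. Applying the spin-two projector to ${\cal M}$ multiplies the coefficient of
$q_3^\alpha q_4^\beta+q_4^\alpha q_3^\beta$ by $1-q_3^2/M_R^2+2q_3^2(q_3\cdot q_4)/(3M_R^4)$. At the pole
$q_3\cdot q_4=(M_R^2-q_3^2)/2$, so that
$\rho_R\propto(3M_R^2+q_3^2)\,{\cal F}(q_3^2,0)$. Setting finally $s=q_3^2$, Eq.~\rf{kin} gives
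\be
\Delta h_2(q_3^2,q_3^2)-\sum_R\rho_R(q_3^2)=\Pi(q_3^2).
\lbl{cancel}
\ee

This is the counterpart, in the scalar and tensor channels, of the cancellation found for the pion
in Ref.~\cite{Knecht}. If the poles are extracted at fixed $q_3^2$, as in a dispersion relation in
four-point kinematics, each resonance leaves a contribution $-\rho_R(q_3^2)$ that depends on its form
factors. If the limit $q_4\to0$ is taken first, there is no such pole to extract. The two
prescriptions divide the amplitude differently, but in both the sum of all the terms must be
$\Pi(q_3^2)$. Unlike the relation for the pion, Eq.~\rf{cancel} does not require the chiral limit.

\section{Summary and conclusion}
\label{sec:summary}
\setcounter{equation}{0}

I have obtained the structure of the short-distance expansion of the fourth-rank hadronic vacuum
polarization tensor at next-to-leading power, for generic soft momenta and to all orders in
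$\alpha_s$. Its spin-two part contains the energy-momentum tensor, whose Ward identity relates the
four-point function to the two-point function. This leads to the constraints \rf{main1} and
\rf{main2}, which hold for every value of the soft invariants.

In the kinematics of $a_\mu$, the asymptotic behaviour of the function $\hW_1$ is now known in all
three corners, including at low values of the soft virtuality. It is given by the anomaly in one of
them, in the chiral limit and for the non-singlet channels, and by Eq.~\rf{main3} in the other two. In
both cases the simplicity of the result rests on an exact cancellation between resonance poles and
the rest of the amplitude.

Three limitations should be kept in mind. First, the limit \rf{main3} is approached slowly, with
corrections of order $\alpha_s^{32/81}$ whose coefficients I have not determined at low virtuality. At
scales of a few GeV one should rely on Eqs.~\rf{W2} and \rf{omega}, or on the combination of three
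hard scales described after Eq.~\rf{main2}. Second, the momentum fraction
$9/25=n_f/(n_f+4C_F)$ vanishes at large $N_c$, so that Eq.~\rf{limit} should not be imposed as it stands
on large-$N_c$ models. Third, the spin-two form factors were found in Ref.~\cite{BHR2} to cancel in
the leading term of the complete corner integrand of $a_\mu$. The new constraints thus bear on the
individual invariant functions and on the hadronic representations used for them. They do not by
themselves give a new value of the HLxL contribution.

\bigskip
\begin{center}{\large\textbf{Appendix A}}\end{center}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

This appendix derives Eq.~\rf{RG}. All numbers refer to $N_c=n_f=3$. With $L=\ln\mu^2$, the coupling
obeys $da_s/dL=-9a_s^2-64a_s^3+\dots$, and the operators obey
$dO_i/dL=-\gamma_{ij}O_j+k_iO_\gamma$. The non-singlet and singlet anomalous dimensions for spin two
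are \cite{Larin}
\be
\gamma_{\rm ns}=\frac{32}{9}a_s+\frac{9440}{243}a_s^2,\qquad
\gamma_{qq}=-\gamma_{gq}=\frac{32}{9}a_s+\frac{8000}{243}a_s^2,\qquad
\gamma_{qg}=-\gamma_{gg}=-2a_s-\frac{611}{27}a_s^2 .
\ee
The mixing with the photon operator is given by \cite{BB,MVV}
\be
k_q=\frac{N_ce_q^2}{12\pi^2}\Big(1+\frac{148}{27}a_s\Big),\qquad
\sum_qk_q+k_g=K(1+4a_s).
\ee
The last expression equals $d\Pi/dL$, as Eq.~\rf{WI} requires. At $\mu=\hQ$, the second moments of
the one-loop coefficient functions \cite{Larin,MVV} give
\begin{align}
{\cal O}_2&=\Big(1+\frac49a_s\Big)\sum_qe_q^2O_q-\frac13a_sO_g-\frac K4O_\gamma ,
\nonumber\\
{\cal O}_L&=\frac{16}{9}a_s\sum_qe_q^2O_q+\frac49a_sO_g+\frac K3O_\gamma .
\lbl{coef}
\end{align}
The omitted terms are of order $a_s^2$ for $O_q$ and $O_g$, and of order $a_s$ for $O_\gamma$.

I introduce the combinations
\be
N=\sum_q\Big(e_q^2-\frac29\Big)O_q,\qquad D=\sum_qO_q-\frac{9}{25}\hat\theta ,
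\ee
in terms of which $\sum_qe_q^2O_q=N+\frac29D+\frac2{25}\hat\theta$ and $O_g=\frac{16}{25}\hat\theta-D$.
The evolution equations become
\begin{align}
\frac{d\hat\theta}{dL}&=K(1+4a_s)\,O_\gamma ,
\nonumber\\
\frac{dN}{dL}&=-\Big(\frac{32}{9}a_s+\frac{9440}{243}a_s^2\Big)N
+K\Big(\frac19+\frac{148}{243}a_s\Big)O_\gamma ,
\\
\frac{dD}{dL}&=-\Big(\frac{50}{9}a_s+\frac{13499}{243}a_s^2\Big)D+\frac{592}{225}a_s^2\,\hat\theta
+K\Big(\frac{16}{25}+\frac{2728}{675}a_s\Big)O_\gamma .
\nonumber
\end{align}
The matrix element $\vev{O_\gamma}={\cal M}$ does not depend on $\mu$. The first equation therefore gives
$a_s\vev{\hat\theta}=\frac K9{\cal M}+{\cal O}(a_s\ln a_s)$. Once this is inserted in the third, the last
two equations are both of the form
\be
\frac{d\vev{X}}{dL}=-(g_0a_s+g_1a_s^2)\vev{X}+K(s_0+s_1a_s){\cal M}+\dots,
\ee
with $s_1=8776/2025$ in the case of $D$. The homogeneous solution is proportional to $a_s^{g_0/9}$. A
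particular solution is found by matching powers of $a_s$, using $d(1/a_s)/dL=9+64a_s+\dots$. The
omitted terms change it by ${\cal O}(a_s\ln a_s)$. Thus
\be
\vev{X}=K\Big(\frac{x_X}{a_s}+y_X\Big){\cal M}+{\cal O}(a_s^{g_0/9}),\qquad
x_X=\frac{s_0}{9+g_0},\qquad y_X=\frac{s_1-(64+g_1)\,x_X}{g_0}.
\ee
The exponents $g_0/9$ are $32/81$ for $N$ and $50/81$ for $D$, and
\be
x_N=\frac1{113},\qquad y_N=-\frac{689}{8136}\simeq-0.08469,\qquad
x_D=\frac{144}{3275},\qquad y_D\simeq-0.16610 .
\ee
This gives $x=x_N+\frac29x_D$. As $a_s\to0$, the products $a_s\vev{\sum_qe_q^2O_q}$ and $a_s\vev{O_g}$
tend to $Kn_q{\cal M}$ and $Kn_g{\cal M}$, where
\be
n_q=x+\frac2{225}\simeq0.027509,\qquad n_g=\frac{16}{225}-x_D\simeq0.027142 .
\ee
Inserting these results into Eq.~\rf{coef} yields Eq.~\rf{RG}, with
\be
c_2=y_N+\frac29y_D+\frac49n_q-\frac13n_g-\frac14,\qquad
c_L=\frac{16}{9}n_q+\frac49n_g+\frac13 .
\ee

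The operator $Z_g$ is the lowest twist-two operator for linearly polarized gluons \cite{JM}. Its
one-loop anomalous dimension is positive, $g_0=9$ \cite{AM}. It can only mix with $Z_\gamma$, and this
mixing starts at order $a_s$, so that $s_0=0$. Hence $\vev{Z_g}$ remains bounded as $\hQ\to\infty$, and
$\zeta={\cal O}(\alpha_s)$ in Eq.~\rf{W2}.

When $Q_1\gg\Lambda_{\rm QCD}$, the form factors contain no large logarithm at $\mu=Q_1$, which fixes the
homogeneous solutions to leading-logarithmic accuracy, as in Ref.~\cite{UW}. With
$\eta=\alpha_s(\hQ)/\alpha_s(Q_1)$,
\be
\hW_1\simeq\frac{4K}{\hQ^4}\bigg\{\frac2{25}\ln\frac{\hQ^2}{Q_1^2}
+\frac1{a_s}\Big[\frac{1-\eta^{113/81}}{113}+\frac{32}{3275}\big(1-\eta^{131/81}\big)\Big]\bigg\}.
\lbl{LL}
\ee
For $\eta\to0$ this matches Eq.~\rf{main3}. For $1-\eta=9a_s\ln(\hQ^2/Q_1^2)\ll1$, the coefficient of
the logarithm in the braces becomes $\frac2{25}+\frac19+\frac{32}{225}=\frac13$, which is the
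quark-loop value.

\bigskip
\begin{center}{\large\textbf{Appendix B}}\end{center}
\renewcommand{\theequation}{B.\arabic{equation}}
\setcounter{equation}{0}

For a free quark of mass $m$, the operator $O_q$ is by itself the traceless part of the
energy-momentum tensor. Eqs.~\rf{W2} and \rf{omega} then predict that, for $q_2^2=q_3^2=-\hQ^2\to-\infty$,
\be
\hW_1\to\frac{4e_q^2}{\hQ^4}\,\Pi_q(q_1^2)\big|_{\mu=\hQ}+\frac{\rm const}{\hQ^4},\qquad
\Pi_q(q_1^2)=\frac{N_ce_q^2}{2\pi^2}\int_0^1\!d\xi\;u\ln\frac{\mu^2}{m^2+uQ_1^2},
\lbl{pred}
\ee
where $u=\xi(1-\xi)$ and the constant depends on neither $m$ nor $Q_1$. I now check this against the
exact one-loop expression given in Eqs.~(2.27)--(2.29) of Ref.~\cite{CHHLS}. The check also fixes the
constant.

With the two Feynman parameters written as $\rho\xi$ and $\rho(1-\xi)$, and with $v=1-2u$, that
expression reads
\be
\hW_1=\frac{N_ce_q^4}{\pi^2}\int_0^1\!d\xi\int_0^1\!d\rho\,
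\bigg[\frac{\xi\rho^2(1-\rho)}{\Delta_1^2}+\frac{u\rho^3(1-2\rho+4u\rho^2)}{\Delta_1\Delta_2}\bigg],
\ee
where $\Delta_1=m^2+u\rho^2Q_1^2+\rho(1-\rho)\hQ^2$ and $\Delta_2=m^2+\rho(1-v\rho)\hQ^2$. At large $\hQ$
the soft scales matter only near $\rho=1$, where they enter through $\ell=\ln[\hQ^2/(m^2+uQ_1^2)]$.
After symmetrization in $\xi\leftrightarrow1-\xi$, the integral of the first term over $\rho$ is
$(\ell-1)/(2\hQ^4)$. Away from $\rho=1$, the second term equals $-1/(2\hQ^4)$ times
\be
-\frac{2u\rho\,(1-2\rho+4u\rho^2)}{(1-\rho)(1-v\rho)}
=\frac{1-4u}{1-\rho}-\frac{2(1-v)^2}{v}\rho-(1-4u)-B+\frac{B}{1-v\rho},\qquad
B=1-\frac4v+\frac2{v^2}.
\ee
The integral of the pole at $\rho=1$ is cut off by the soft scales, and gives $(1-4u)\,\ell$. The
integral of the other terms is
\be
r(v)=2-3v+\frac3v-\frac2{v^2}-\frac Bv\ln(1-v).
\ee
To integrate it over $\xi$, set $\tau=2\xi-1$, so that $v=(1+\tau^2)/2$. The rational part gives
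$\pi/2-2$. Since $B/v$ is the derivative of $2\tau(1-\tau^2)/(1+\tau^2)^2$, the logarithmic part gives,
after an integration by parts, $-4\int_0^1d\tau\,\tau^2/(1+\tau^2)^2=1-\pi/2$. Therefore
$\int_0^1d\xi\,r=-1$, and
\be
\hW_1\to\frac{N_ce_q^4}{2\pi^2\hQ^4}\int_0^1\!d\xi\,\big[\ell-1-(1-4u)\,\ell-r\big]
=\frac{2N_ce_q^4}{\pi^2\hQ^4}\int_0^1\!d\xi\;u\,\ell .
\ee
This is Eq.~\rf{pred}, for all $m$ and $Q_1$, with a vanishing constant. According to Eqs.~\rf{W2} and
\rf{coef}, the constant summed over flavours is $4(-K/4+c_\gamma/2)$. Hence $c_\gamma=K/2$ at lowest
order, as used in the text.

The component of the Ward identity along $p$, which underlies Eq.~\rf{main2}, can be tested on the form
factors of Ref.~\cite{BHR2}. Take $q_4\to0$ and $q_3\cdot\eps_3=0$, and let $\sigma=(\eps_3f_4q_3)$. By
Eqs.~(3.21), (3.23) and (3.36) of that reference, the contraction of the symmetric traceless matrix
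element with $q_{3\alpha}$ is proportional to
\be
\omega_+^{D,4}\,q_3^2\,(f_4\eps_3)^\beta-\big(\omega^{(-)}+2\omega^{(+)}\big)\,\sigma\,q_3^\beta ,
\ee
where $\omega^{(+)}=\omega_+^{D,1}+\omega_+^{D,2}$ and $\omega^{(-)}=\omega_+^{D,1}-\omega_+^{D,4}$. On the
other hand, writing $\vev{\theta}=t\,\tr(f_3f_4)=2t\sigma$, Eq.~\rf{WI} gives
\be
q_{3\alpha}\vev{\hat\theta^{\alpha\beta}}=\Pi(q_3^2)\,q_3^2\,(f_4\eps_3)^\beta-\frac t2\,\sigma\,q_3^\beta .
\ee
The relative normalization follows from comparing Eq.~\rf{W2} with Eq.~(3.48) of Ref.~\cite{BHR2}. For a
conserved tensor one must then have
\be
\omega_+^{D,4}=-2\,\Pi(q_3^2),\qquad \omega^{(-)}+2\omega^{(+)}=-t ,
\ee
where the first relation holds up to a constant that depends on the subtraction of $O_\gamma$. For a
free massless quark, in units of the colour and charge factors, the trace anomaly gives $t=1/(12\pi^2)$.
The values found in Eqs.~(3.61)--(3.63) of Ref.~\cite{BHR2} are
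\be
\omega^{(+)}=-\frac1{24\pi^2},\qquad\omega^{(-)}=0,\qquad
\omega_+^{D,4}=\frac{1}{6\pi^2}\ln\frac{-q_3^2}{\mu^2}-\frac{13}{36\pi^2},
\ee
and they satisfy both relations.

\begin{thebibliography}{99}

\bibitem{FNAL} D.~P.~Aguillard {\it et al.} (Muon $g-2$ Collaboration),
Phys. Rev. Lett. {\bf 135}, 101802 (2025).

\bibitem{WP25} R.~Aliberti {\it et al.}, Phys. Rept. {\bf 1143}, 1 (2025).

\bibitem{CHPS15} G.~Colangelo, M.~Hoferichter, M.~Procura and P.~Stoffer, JHEP {\bf 09}, 074 (2015).

\bibitem{CHPS17} G.~Colangelo, M.~Hoferichter, M.~Procura and P.~Stoffer, JHEP {\bf 04}, 161 (2017).

\bibitem{HSZ} M.~Hoferichter, P.~Stoffer and M.~Zillinger, JHEP {\bf 02}, 121 (2025).

\bibitem{MV} K.~Melnikov and A.~Vainshtein, Phys. Rev. D {\bf 70}, 113006 (2004).

\bibitem{Knecht} M.~Knecht, {\it On some short-distance properties of the fourth-rank hadronic vacuum
polarization tensor and the anomalous magnetic moment of the muon}, arXiv:2005.09929.

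\bibitem{LR} J.~Leutgeb and A.~Rebhan, Phys. Rev. D {\bf 101}, 114015 (2020).

\bibitem{CCDGI} L.~Cappiello, O.~Cat\`a, G.~D'Ambrosio, D.~Greynat and A.~Iyer,
Phys. Rev. D {\bf 102}, 016009 (2020).

\bibitem{MRS} P.~Masjuan, P.~Roig and P.~Sanchez-Puertas, arXiv:2005.11761.

\bibitem{LPS} J.~L\"udtke, M.~Procura and P.~Stoffer, JHEP {\bf 04}, 130 (2025).

\bibitem{CHHLS} G.~Colangelo, F.~Hagelstein, M.~Hoferichter, L.~Laub and P.~Stoffer,
JHEP {\bf 03}, 101 (2020), arXiv:1910.13432.

\bibitem{BHR1} J.~Bijnens, N.~Hermansson-Truedsson and A.~Rodr\'iguez-S\'anchez, arXiv:2211.17183.

\bibitem{BHR2} J.~Bijnens, N.~Hermansson-Truedsson and A.~Rodr\'iguez-S\'anchez,
JHEP {\bf 03}, 094 (2025), arXiv:2411.09578.

\bibitem{MCLR1} J.~Mager, L.~Cappiello, J.~Leutgeb and A.~Rebhan,
Phys. Rev. Lett. {\bf 135}, 091901 (2025).

\bibitem{MCLR2} J.~Mager, L.~Cappiello, J.~Leutgeb and A.~Rebhan, arXiv:2609.39720.

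\bibitem{GM} M.~Giannotti and E.~Mottola, Phys. Rev. D {\bf 79}, 045014 (2009).

\bibitem{ACD} R.~Armillis, C.~Corian\`o and L.~Delle Rose, Phys. Rev. D {\bf 81}, 085001 (2010).

\bibitem{FG} L.~L.~Frankfurt and E.~G.~Gurvich, arXiv:hep-ph/9505406.

\bibitem{SS} G.~A.~Schuler and T.~Sj\"ostrand, arXiv:hep-ph/9503384.

\bibitem{Witten} E.~Witten, Nucl. Phys. B {\bf 120}, 189 (1977).

\bibitem{BB} W.~A.~Bardeen and A.~J.~Buras, Phys. Rev. D {\bf 20}, 166 (1979).

\bibitem{UW} T.~Uematsu and T.~F.~Walsh, Nucl. Phys. B {\bf 199}, 93 (1982).

\bibitem{Bilo} V.~Biloshytskyi {\it et al.}, arXiv:2209.02149.

\bibitem{SVZ} M.~A.~Shifman, A.~I.~Vainshtein and V.~I.~Zakharov, Nucl. Phys. B {\bf 147}, 385 (1979).

\bibitem{ACDtr} S.~L.~Adler, J.~C.~Collins and A.~Duncan, Phys. Rev. D {\bf 15}, 1712 (1977).

\bibitem{CDJ} J.~C.~Collins, A.~Duncan and S.~D.~Joglekar, Phys. Rev. D {\bf 16}, 438 (1977).

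\bibitem{Larin} S.~A.~Larin, P.~Nogueira, T.~van Ritbergen and J.~A.~M.~Vermaseren,
Nucl. Phys. B {\bf 492}, 338 (1997).

\bibitem{MVV} S.~Moch, J.~A.~M.~Vermaseren and A.~Vogt, Nucl. Phys. B {\bf 621}, 413 (2002).

\bibitem{JM} R.~L.~Jaffe and A.~Manohar, Phys. Lett. B {\bf 223}, 218 (1989).

\bibitem{AM} X.~Artru and M.~Mekhfi, Z. Phys. C {\bf 45}, 669 (1990).

\end{thebibliography}

\end{document}
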